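\documentclass{article}
\usepackage[english]{babel}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\lie}[1]{\mathfrak{#1}}
\newcommand{\Lie}{\mathcal{L}}
\newcommand{\hook}{\lrcorner\,}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\Un}{\mathrm{U}}
\newcommand{\Spin}{\mathrm{Spin}}
\newcommand{\id}{\mathrm{Id}}
\newcommand{\XX}{\mathbf{X}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\grad}{grad}
\DeclareMathOperator{\vol}{vol}

\theoremstyle{plain}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\begin{document}
\title{Contact reduction of generalized Killing spinors by Lie groups}
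\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study contact $\SU(n)$-structures defined by a generalized Killing spinor. Conti and Fino showed that this class is preserved by a circle reduction only under a restrictive condition on the length of the orbits. We prove that the condition disappears once the reduced contact form is multiplied by a suitable power of the orbit volume, and that the circle can be replaced by a Lie group precisely when the adjoint representation has determinant one. We also prove that a structure of this class is the restriction of a Calabi-Yau structure on the whole symplectic cone if and only if it is real analytic. This property passes to the reduction.
\end{abstract}
\vskip5pt\centerline{\small\textbf{MSC classification}: 53C25; 53C27, 53D20, 32V05.}

\centerline{\small\textbf{Keywords}: Contact reduction, generalized Killing spinor, symplectic cone.}
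\sloppy

\section*{Introduction}
A hypersurface in a Calabi-Yau manifold of real dimension $2n+2$ inherits an $\SU(n)$-structure $(\alpha,F,\Omega)$ whose spinor is generalized Killing \cite{BGM}. Extending the five-dimensional terminology of \cite{ContiSalamon,DeAndres}, we call an $\SU(n)$-structure with this property \emph{hypo}, and \emph{hypo-contact} if in addition $d\alpha=-2F$. Einstein-Sasaki manifolds with a Killing spinor of this type are the best known examples.

Conti and Fino \cite{ContiFino} asked when the contact reduction \cite{Geiges} of a hypo-contact manifold is again hypo-contact. Their main result \cite[Theorem 12]{ContiFino} concerns a circle that preserves the structure and acts freely on the zero level of the moment map. If $X$ is its generator, the induced spinor is generalized Killing if and only if
\begin{equation}\label{eqn:CF}
d|X|\in\operatorname{Span}\{X\hook F,\alpha\}
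\end{equation}
along the zero level. For $n\geq2$ this forces the orbits in each component of the zero level to have the same length, which seldom happens. Similar phenomena were known in neighbouring geometries. Reduction preserves the Sasaki condition but not the Einstein condition \cite{GrantcharovOrnea}, and the volume of the orbits measures the failure of a quotient of a K\"ahler-Einstein Fano manifold to be Einstein \cite{Futaki}.

\medskip
Our main result (Theorem~\ref{thm:Main}) removes both the condition \eqref{eqn:CF} and the restriction to the circle. Let a Lie group $G$ with $\det\Ad=1$ preserve a hypo-contact structure on $M$, acting freely and properly on the zero level; the group may be non-abelian and non-compact. Let $X_1,\dotsc,X_k$ be the vector fields generated by a basis of its Lie algebra, and let $\alpha_0$ be the contact form induced on the reduction $M//G$, of dimension $2m+1$. Then $M//G$ \emph{always carries a hypo-contact structure}, with the induced CR structure and the contact form
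\[|X_1\wedge\dots\wedge X_k|^{2/(m+2)}\,\alpha_0 .\]
We determine all the hypo-contact structures with this CR structure, and compute the symmetric tensor in the generalized Killing equation. The theorem of Conti and Fino is the case in which $k=1$ and the factor is constant. There is also a version for Hamiltonian actions on hypo manifolds that are not contact (Theorem~\ref{thm:Hamiltonian}).

The remaining hypotheses cannot be dropped. For every Lie group with $\det\Ad\neq1$ there is an action for which the conclusion fails (Proposition~\ref{prop:Sharp}). It can also fail if the action is not locally free or does not preserve the spinor, and the analogous statement for Einstein-Sasaki manifolds is false (Section~\ref{sec:Examples}).

We work with forms rather than spinors. This requires knowing that the hypo condition is equivalent to $dF=0=d(\alpha\wedge\Omega)$ in the smooth category. The equivalence was proved in \cite{ContiSalamon} in dimension five, and in \cite{ContiFino} for real analytic structures. The general case was anticipated in \cite{ContiFino} and is recorded as unproved in \cite[Appendix A]{GaldeanoStecker}; we prove it in Proposition~\ref{prop:Forms}. Two further ingredients come from elsewhere. Contracting a holomorphic volume form with the generators of an action is a device used by Goldstein \cite{Goldstein} and Gross \cite{Gross} on K\"ahler quotients. Normalizing a contact form against a closed form of the canonical bundle is the basis of Lee's work on pseudo-Einstein structures \cite{Lee}.

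\medskip
The motivation in \cite{ContiFino} was that a real analytic hypo-contact structure extends to a Calabi-Yau structure on a neighbourhood of $M\times\{1\}$ in the symplectic cone. In Theorem~\ref{thm:Cone} we show that it extends to the whole cone, and that analyticity is necessary. These metrics are incomplete when $M$ is compact, as they must be. Combining the two theorems, we find that if a hypo-contact structure extends to a Calabi-Yau structure on the symplectic cone, then so does its reduction (Corollary~\ref{cor:Cones}).

\section{Spinors and closed forms}\label{sec:Forms}
Let $M$ have dimension $2n+1\geq3$. An $\SU(n)$-structure $P$ on $M$ is a triple of smooth forms which, in suitable local coframes, read
\[\alpha=e^{2n+1},\quad F=e^{12}+\dots+e^{2n-1,2n},\quad \Omega=(e^1+ie^2)\wedge\dots\wedge(e^{2n-1}+ie^{2n}).\]
We write $g$ for the metric, $\nabla$ for its Levi-Civita connection, and
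\[\xi=e_{2n+1},\quad H=\ker\alpha,\quad F(X,Y)=g(JX,Y),\quad \Psi=\alpha\wedge\Omega .\]
Types of forms on $H$ refer to the complex structure $J$. An endomorphism $B$ acts on forms by the derivation $\delta_B\phi=\sum_a e^a\wedge(Be_a\hook\phi)$.

The structure determines a spin structure and a unit spinor $\psi$ fixed by $\SU(n)$, for which we use the conventions of \cite[Section 1]{ContiFino}. We say that $P$ is \emph{hypo} if $\nabla_X\psi=\frac12Q(X)\cdot\psi$ with $Q$ symmetric, and \emph{contact} if $d\alpha=-2F$.

The bundle $V=TM\oplus\R\nu$, with $\nu$ a unit normal, has an $\SU(n+1)$-structure
\[\omega=F+\alpha\wedge\nu^\flat,\qquad \Upsilon=(\alpha+i\nu^\flat)\wedge\Omega,\]
whose complex structure $I$ equals $J$ on $H$ and maps $\xi$ to $\nu$. The forms $\omega,\Upsilon$ restrict to $F,\Psi$ on $TM$. Every endomorphism $S$ of $TM$ defines a metric connection on $V$ by
\[D^S_XY=\nabla_XY+g(SX,Y)\nu,\qquad D^S_X\nu=-SX .\]
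The spinor bundle of $M$ is a half-spin bundle of $V$, on which $D^S$ acts as $\nabla_X\pm\frac12SX\cdot$ (see \cite{BGM}), and the stabilizer of $\psi$ in $\Spin(2n+2)$ is the group $\SU(n+1)$ that fixes $\omega$ and $\Upsilon$. Thus \emph{$P$ is hypo if and only if $D^S$ preserves $\omega$ and $\Upsilon$ for some symmetric $S$}. In that case $S=(-1)^nQ$; compare \cite[Lemma 1]{ContiFino}.

\begin{proposition}\label{prop:Forms}
A smooth $\SU(n)$-structure is hypo if and only if $dF=0$ and $d\Psi=0$.
\end{proposition}
\begin{proof}
Let $\lie m$ be the space of skew-symmetric endomorphisms of $H$ that anticommute with $J$. Then
\[\lie{so}(V)=\lie{su}(n+1)\oplus\lie m\oplus(TM\wedge\nu).\]
Indeed, the dimensions agree. An element $\tau+w\wedge\nu$ with $\tau\in\lie m$ commutes with $I$ only if $\tau=0$ and $w\in\R\xi$, and then its complex trace vanishes only if $w=0$.

So for any $P$ there are a unique endomorphism $S$ and a unique $\lie m$-valued one-form $\tau$ such that $D^S+\tau$ preserves $\omega$ and $\Upsilon$. Set $\sigma(X,Y)=g(SX,Y)-g(SY,X)$. Then $P$ is hypo if and only if $\tau=0$ and $\sigma=0$.

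If a form $\Phi$ on $V$ is parallel for $D^S+\tau$, its restriction $\phi$ to $TM$ satisfies
\begin{equation}\label{eqn:Restriction}
\nabla_X\phi=(SX)^\flat\wedge(\nu\hook\Phi)|_{TM}+\delta_{\tau_X}\phi .
\end{equation}
Since $\nu\hook\omega=-\alpha$ and $\nu\hook\Upsilon=i\Omega$, skew-symmetrization gives
\[dF=-\sigma\wedge\alpha+\sum_a e^a\wedge\delta_{\tau_{e_a}}F,\qquad
d\Psi=i\sigma\wedge\Omega-\alpha\wedge\sum_a e^a\wedge\delta_{\tau_{e_a}}\Omega .\]
Both vanish if $P$ is hypo. Conversely, assume that they vanish, and write $\sigma=\sigma_H+\alpha\wedge\beta$ with $\sigma_H$ and $\beta$ forms on $H$. Separating the terms that contain $\alpha$, we get
\begin{align}
\sum_{a\leq2n}e^a\wedge\delta_{\tau_{e_a}}F&=0, & \sum_{a\leq 2n}e^a\wedge\delta_{\tau_{e_a}}\Omega&=i\beta\wedge\Omega,\label{eqn:First}\\
\sigma_H&=\delta_{\tau_\xi}F, & \sigma_H\wedge\Omega&=0.\label{eqn:Second}
\end{align}
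For $\tau\in\lie m$, the form $\delta_\tau F=2g(J\tau\,\cdot,\cdot)$ has type $(2,0)+(0,2)$, and $\delta_\tau\Omega$ has type $(n-1,1)$.

Let $X,Y,Z$ have type $(1,0)$. The $(1,2)$ component of the first equation in \eqref{eqn:First} gives $\tau_X\bar Y=0$. The $(n-1,2)$ component of the second gives $\tau_{\bar X}\bar Y=\tau_{\bar Y}\bar X$. So $g(\tau_{\bar X}\bar Y,\bar Z)$ is symmetric in the first two arguments and skew in the last two, hence zero. It follows that $\tau$ vanishes on $H$. Then $\beta\wedge\Omega=0$, and since $\beta$ is real, $\beta=0$. Finally, \eqref{eqn:Second} says that the real form $\sigma_H$ has type $(2,0)+(0,2)$ and no $(0,2)$ component. Hence $\sigma_H=0$ and $\tau_\xi=0$.
\end{proof}

The following formulae are essentially those of \cite[Lemma 1]{ContiFino}.
\begin{lemma}\label{lemma:Formulae}
A hypo structure satisfies
\begin{gather*}
\nabla_X\xi=JSX,\quad \nabla_XF=\alpha\wedge(SX)^\flat,\quad \nabla_X\Omega=i\,SX\hook\Psi,\\
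\Lie_\xi\Psi=d\Omega=i\,\delta_S\Psi .
\end{gather*}
If it is also contact, then
\begin{equation}\label{eqn:S}
S=-\id_H+A+s\,\alpha\otimes\xi,\qquad d\Omega=i\alpha\wedge\bigl((s-n)\Omega+\delta_A\Omega\bigr),
\end{equation}
where $s$ is a function and $A$ is a symmetric endomorphism of $H$ anticommuting with $J$.
\end{lemma}
\begin{proof}
From $\xi=-I\nu$ we get $D^S_X\xi=ISX$, and from $\Omega=\xi\hook\Upsilon$ we get $D^S_X\Omega=i\,SX\hook\Upsilon$. Together with \eqref{eqn:Restriction}, this gives the covariant derivatives. Therefore $d\Omega=i\delta_S\Psi$ and $d\alpha=\delta_SF$. The equation $\delta_SF=-2F$ means that $S\xi\in\R\xi$ and $SJ+JS=-2J$ on $H$, which is \eqref{eqn:S}.
\end{proof}

Next we describe how a contact structure can be rescaled. This is the volume normalization of CR geometry (see \cite{Lee}).
\begin{lemma}\label{lemma:Rescale}
Let $P$ be a contact $\SU(n)$-structure and $h\colon M\to\C^*$ a function. There is a unique contact $\SU(n)$-structure $P^h=(\tilde\alpha,\tilde F,\tilde\Omega)$ that has the same cooriented distribution $H$, the same $J$ on $H$, and $\tilde\alpha\wedge\tilde\Omega=h\Psi$. It satisfies
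\[\tilde\alpha=|h|^{2/(n+2)}\alpha,\]
and it is hypo if and only if $d(h\Psi)=0$. Every contact $\SU(n)$-structure with the same $(H,J)$ is of this form.
\end{lemma}
\begin{proof}
Let $\tilde\alpha=f\alpha$ with $f>0$. Then $\tilde F=-\frac12d\tilde\alpha$ equals $fF$ on $H$, so $\tilde\alpha$ and $J$ define a $\Un(n)$-structure. Its reductions to $\SU(n)$ are given by the forms $\tilde\Omega$ that are annihilated by the kernel of $\tilde F$ and equal $uf^{n/2}\Omega$ on $H$, where $|u|=1$. For these, $\tilde\alpha\wedge\tilde\Omega=uf^{(n+2)/2}\Psi$. So the pairs $(f,u)$ correspond bijectively to the functions $h$. As $\tilde F$ is exact, Proposition~\ref{prop:Forms} completes the proof.
\end{proof}

\begin{remark}
Let $M$ be a strictly pseudoconvex hypersurface in a complex manifold with a holomorphic volume form $\Theta$. Applying Lemma~\ref{lemma:Rescale} locally, we see that $M$ has a unique hypo-contact structure with the induced CR structure and $\Psi=\Theta|_M$.

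Conversely, on a hypo-contact manifold every one-form $\zeta$ with $\zeta\wedge\Psi=0$ satisfies $d\zeta\wedge\Psi=0$. So $(H,J)$ is an integrable, strictly pseudoconvex CR structure. For $n\geq2$, the contact form is pseudo-Einstein by \cite{Lee}.
\end{remark}

\section{Calabi-Yau metrics on the whole cone}\label{sec:Cones}
The symplectic cone over a contact manifold $(M,\alpha)$ is $C=M\times\R_+$ with the form $-\frac12d(t\alpha)$; our $t$ is the $r^2$ of \cite{ContiFino}. By a Calabi-Yau structure we mean a torsion-free $\SU(n+1)$-structure, not necessarily complete. On a symplectic manifold we require its K\"ahler form to be the given symplectic form.

We call $P$ real analytic if $\alpha,F,\Omega$ are analytic in some chart around each point. Such charts form an analytic atlas, because isometries between analytic metrics are analytic.

\begin{theorem}\label{thm:Cone}
For a smooth hypo-contact structure $P$ on $M$, the following are equivalent:
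\begin{enumerate}
\item[(i)] $P$ is real analytic.
\item[(ii)] $P$ is induced by an embedding of $M$ as a hypersurface in a Calabi-Yau manifold.
\item[(iii)] The whole symplectic cone $M\times\R_+$ has a Calabi-Yau structure that restricts to $P$ on $M\times\{1\}$.
\end{enumerate}
\end{theorem}

To obtain (iii) we wrap the cone into a neighbourhood of $M\times\{1\}$. Wrapping constructions are familiar in the theory of symplectic immersions (see \cite[Section 3.4]{Gromov}). Kim and Wan \cite{KimWan} have recently used a symplectic immersion in a similar way, to spread a K\"ahler structure from a neighbourhood of the zero section of a certain vector bundle to its total space. We begin in dimension two.

\begin{lemma}\label{lemma:Plane}
Let $R\subset\R^2$ be a compact rectangle or segment, and $U$ a neighbourhood of $R$. There is a symplectic immersion $\kappa\colon\R^2\to U$ that is the identity near $R$.
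\end{lemma}
\begin{proof}
Choose a smooth convex open set $\Delta$ with $R\subset\Delta\Subset U$. Choose an immersed curve in $U$ that leaves $\Delta$ transversally at a boundary point, and eventually runs periodically around a small circle. A thin strip along this curve is an immersion of $[0,\infty)\times(-\epsilon,\epsilon)$ into $U$. Attaching the strip abstractly to $\Delta$, we obtain a surface $\Sigma\supset\Delta$ diffeomorphic to $\R^2$, with an immersion $j\colon\Sigma\to U$ that is the identity on $\Delta$.

The pull-back of the area form has infinite integral on $\Sigma$, so there is a symplectomorphism $\rho\colon\R^2\to\Sigma$ by \cite{GreeneShiohama}. Since $R$ is compact and convex, the symplectic embedding $\rho^{-1}|_\Delta$ agrees near $R$ with a symplectomorphism $\chi$ of $\R^2$ (see \cite[Section 3.3]{McDuffSalamon}). Take $\kappa=j\circ\rho\circ\chi$.
\end{proof}

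\begin{proposition}\label{prop:Wrap}
Let $(M,\alpha)$ be a contact manifold and $U$ an open neighbourhood of $M\times\{1\}$ in its symplectic cone $C$. There is a symplectic immersion $C\to U$ that is the identity near $M\times\{1\}$.
\end{proposition}
\begin{proof}
For positive functions $h_-\leq h$ on $M$, let
\[[h_-,h]=\{(q,t)\in C\mid h_-(q)\leq t\leq h(q)\}.\]
For closed sets $K\subset K'$, write $K\prec K'$ if every symplectic immersion of a neighbourhood of $K$ into $U$ agrees near $K$ with a symplectic immersion of a neighbourhood of $K'$ into $U$. This relation is transitive. A \emph{box} for a contact form $\beta$ is a cube $[-\delta,\delta]^{2n+1}$ inside a chart in which $\beta=dz+\sum y_jdx_j$. We claim that
\begin{equation}\label{eqn:Bump}
[h_-,h]\prec[h_-,h+b]
\end{equation}
for every function $b\geq0$ with compact support.

\emph{Step 1: $b$ is supported in a box $B$ for $h\alpha$.} Replacing $\alpha$ with $h\alpha$ and $t$ with $t/h$, we can assume $h=1$. Over the chart, set $p_j=ty_j$, so that
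\[d(t\alpha)=dt\wedge dz+\sum dp_j\wedge dx_j .\]
In these coordinates $B\times\{1\}=R_0\times\dots\times R_n$, where $R_0$ is a segment in the $(t,z)$-plane and $R_j$ is a square in the $(p_j,x_j)$-plane.

Let $\Phi$ be a symplectic immersion defined near $K=[h_-,1]$. Its domain contains a product $U_0\times\dots\times U_n$ of neighbourhoods of the $R_j$. Lemma~\ref{lemma:Plane}, applied to each factor, gives a symplectic immersion $\kappa$ of $\R^{2n+2}$ into this product that is the identity on an open set $O\supset B\times\{1\}$. Then $\Phi\circ\kappa$ is defined near the compact set
\[K''=\{(q,t)\mid q\in B,\ 1\leq t\leq1+b(q)\},\]
and agrees with $\Phi$ on $O$. The closed sets $K\setminus O$ and $K''\setminus O$ are disjoint, so they have disjoint neighbourhoods. Hence $\Phi$ and $\Phi\circ\kappa$ glue to a symplectic immersion near $K\cup K''=[h_-,1+b]$.

\emph{Step 2: boxes are stable.} Suppose that a compact set lies in the interior of a box $B$ for $\beta$, and that $\beta'$ is sufficiently $C^\infty$-close to $\beta$ near $B$. Then the set lies in a box for $\beta'$, by Moser's argument. Indeed, the Reeb field $\xi_r$ of $\beta_r=\beta+r(\beta'-\beta)$ is close to $\partial_z$, so near $B$ we can solve $\xi_r(a_r)=(\beta-\beta')(\xi_r)$ with $a_r=0$ on $\{z=0\}$. The vector field $X_r$ defined by
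\[\beta_r(X_r)=a_r,\qquad X_r\hook d\beta_r=\beta-\beta'-da_r\]
is small. Its time-one flow is defined near $B$, is close to the identity, and pulls $\beta'$ back to $\beta$.

\emph{Step 3: $b$ is arbitrary.} Set $h_r=h+rb$, and fix $r_0\in[0,1]$. By Darboux's theorem and a partition of unity, $b=b_1+\dots+b_l$, where each $b_j\geq0$ is supported in the interior of a box for $h_{r_0}\alpha$. If $r<r'$ are close to $r_0$, all the functions $h_r+(r'-r)(b_1+\dots+b_j)$ are close to $h_{r_0}$. By Step 2 we can apply Step 1 $l$ times, obtaining $[h_-,h_r]\prec[h_-,h_{r'}]$. Compactness of $[0,1]$ now gives \eqref{eqn:Bump}.

The same argument allows us to decrease $h_-$ on a compact set. Choose an increasing sequence $K_j=[h_j^-,h_j^+]$ whose interiors cover $C$, with $h_0^\pm=1$ and $h_j^\pm-1$ compactly supported. Then $K_j\prec K_{j+1}$. Starting from the identity near $K_0$ and extending successively, we obtain the required immersion.
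\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Cone}]
Assume (i). By \cite[Theorem 3]{ContiFino}, a neighbourhood $U$ of $M\times\{1\}$ in the symplectic cone has a Calabi-Yau structure that restricts to $P$. Its pull-back under the immersion of Proposition~\ref{prop:Wrap} satisfies (iii). Clearly (iii) implies (ii).

Assume (ii). The ambient Calabi-Yau structure is analytic in holomorphic coordinates \cite{DeTurckKazdan}, so it suffices to prove that $M$ is an analytic submanifold. The ambient Levi-Civita connection restricts to $D^S$, so $S$ is the Weingarten tensor. As in the study of contact hypersurfaces in \cite{BerndtSuh}, we use the Codazzi equation
\[R(\xi,X)\nu=(\nabla_XS)\xi-(\nabla_\xi S)X,\]
where $R$ is the ambient curvature. Define a one-form on $M$ by $\beta(X)=g(R(\xi,X)\nu,\xi)$. We have $S\xi=s\xi$, and $\nabla_\xi\xi=0$ by Lemma~\ref{lemma:Formulae}. Hence $\beta(X)=ds(X)$ for $X$ in $H$, that is, $ds=\beta+\xi(s)\alpha$. Differentiating and taking the scalar product with $F$, we find $2n\,\xi(s)=\langle d\beta,F\rangle$. Since $\tr S=s-2n$,
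\begin{equation}\label{eqn:Mean}
d(\tr S)=\beta+\frac1{2n}\langle d\beta,F\rangle\,\alpha .
\end{equation}

Write $M$ locally as the graph of a smooth function $w(x)$ in analytic coordinates. The components of $g,\alpha,F,\beta$ are analytic functions of $(x,w,\partial w)$. So the right-hand side of \eqref{eqn:Mean} is an analytic function of $(x,w,\partial w,\partial^2w)$. On the other hand,
\[\tr S=\sum a^{jl}(x,w,\partial w)\,\partial_j\partial_lw+c(x,w,\partial w),\]
with analytic coefficients and $(a^{jl})$ definite. The Euclidean divergence of \eqref{eqn:Mean} is therefore an analytic equation of order four for $w$, with principal symbol $|\zeta|^2\sum a^{jl}\zeta_j\zeta_l$. It is elliptic, and smooth solutions of analytic elliptic equations are analytic \cite{Morrey}.
\end{proof}

\begin{remark}
If $M$ is compact and connected, no Calabi-Yau metric on its symplectic cone is complete. Otherwise, the cone would split as $M'\times\R$ with $M'$ compact by the Cheeger-Gromoll theorem, and the K\"ahler form would restrict to a non-zero, parallel, exact form on $M'$.
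\end{remark}

If the restriction to $M\times\{1\}$ is not prescribed, analyticity can be dropped in the compact case.
\begin{corollary}\label{cor:Smooth}
The symplectic cone over a compact, smooth hypo-contact manifold of dimension at least five has a Calabi-Yau structure.
\end{corollary}
\begin{proof}
A compact strictly pseudoconvex CR manifold of dimension at least five is a real hypersurface in a complex manifold \cite{Ohsawa}. The closed form $\Psi$ is a nowhere vanishing CR section of the ambient canonical bundle along $M$. By Lewy's extension theorem, it extends to a holomorphic volume form on a thin one-sided collar of $M$.

Choose a real analytic hypersurface $M'$ in the open collar that is $C^\infty$-close to $M$. It is strictly pseudoconvex, so it has an analytic hypo-contact structure by the remark after Lemma~\ref{lemma:Rescale}. By Gray's stability theorem, the symplectic cones over $M$ and $M'$ are isomorphic. Now apply Theorem~\ref{thm:Cone} to $M'$.
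\end{proof}

\section{Hamiltonian reduction}\label{sec:Hamiltonian}
In this section $P$ is a hypo structure on $M^{2n+1}$, not necessarily contact. Let $G$ be a Lie group of dimension $k<n$ such that
\begin{equation}\label{eqn:Unimodular}
\det\Ad_\gamma=1\quad\text{for all }\gamma\in G.
\end{equation}
This holds for all connected groups that are compact, reductive or nilpotent. Suppose that $G$ acts on $M$ preserving $P$, and denote by $X_a$ the vector field generated by $a\in\lie g$. Assume that there is an equivariant map $\mu\colon M\to\lie g^*$ with $d\mu_a=2X_a\hook F$, that $0$ is a regular value, and that $G$ acts freely and properly on $M_0=\mu^{-1}(0)$. Then
\[\pi\colon M_0\to N=M_0/G\]
is a principal bundle over a manifold of dimension $2m+1$, where $m=n-k$. Fix a basis $a_1,\dotsc,a_k$ of $\lie g$, and set
\[\XX=X_{a_1}\wedge\dots\wedge X_{a_k},\qquad v=|\XX| .\]
By \eqref{eqn:Unimodular}, $\XX$ is invariant, so $v$ descends to a positive function on $N$. When $G$ is compact, $v$ is proportional to the volume of the orbits.

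We now describe the structure induced on $N$. At a point of $M_0$, let $L$ be the tangent space to the orbit. Since $\mu$ vanishes along the orbit, $L$ is isotropic for $\omega$. Thus $IL$ is orthogonal to $L$, and
\[W=(L\oplus IL)^\perp\subset V\]
is a complex subspace of dimension $m+1$. Choose an orthonormal basis of $L$ with $\XX=v\,u_1\wedge\dots\wedge u_k$. It is a unitary basis of $L\oplus IL$, so the forms $\omega|_W$ and $\Upsilon(u_1,\dotsc,u_k,\cdot)|_W$ define an $\SU(m+1)$-structure on $W$.

As $TM_0=TM\cap(IL)^\perp$, the horizontal space $E=TM_0\cap L^\perp$ equals $TM\cap W$. It has dimension $2m+1$, so it is a real hyperplane in $W$, cooriented by the projection of $\nu$. It therefore inherits an $\SU(m)$-structure, related to that of $W$ as $P$ is related to $(\omega,\Upsilon)$.

The construction is $G$-invariant, and gives an $\SU(m)$-structure $P_0=(\alpha_0,F_0,\Omega_0)$ on $N$ with the quotient metric. Writing $\Psi_0=\alpha_0\wedge\Omega_0$, we have on $M_0$
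\begin{equation}\label{eqn:Descend}
\pi^*F_0=F,\qquad \pi^*(v\Psi_0)=\XX\hook\Psi=\Psi(X_{a_1},\dotsc,X_{a_k},\cdot),
\end{equation}
because the two sides of each equation agree on $E$ and are annihilated by $L$.

\begin{theorem}\label{thm:Hamiltonian}
In this situation, $dF_0=0$ and $d(v\Psi_0)=0$. Hence $(v\alpha_0,F_0,\Omega_0)$ is a hypo structure on $N$. The structure $P_0$ itself is hypo if and only if $dv\wedge\alpha_0=0$.
\end{theorem}
\begin{proof}
By \eqref{eqn:Descend}, $F_0$ is closed. Trivialize $M_0$ locally as $G\times U$, with $G$ acting by left translations. An invariant form is a sum of products of a left-invariant form on $G$ and a form on $U$. Let $\vol$ be the bi-invariant volume form on $G$ with $\vol(\XX)=1$. By \eqref{eqn:Descend},
\[\Psi|_{G\times U}=\vol\wedge\, v\Psi_0+(\text{terms of degree less than $k$ along $G$}).\]
Left-invariant forms of degree $k-1$ are closed: each has the form $Y\hook\vol$ with $Y$ left-invariant, and $\Lie_Y\vol=0$ because the flow of $Y$ consists of right translations. So the component of $d\Psi=0$ of degree $k$ along $G$ reads $\vol\wedge\, d(v\Psi_0)=0$.

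The triple $(v\alpha_0,F_0,\Omega_0)$ is an $\SU(m)$-structure, obtained by multiplying the last element of an adapted coframe by $v$. It is hypo by Proposition~\ref{prop:Forms}. By the same proposition, $P_0$ is hypo if and only if $dv\wedge\alpha_0\wedge\Omega_0=0$. Since $dv$ is real and $m\geq1$, this means $dv\wedge\alpha_0=0$.
\end{proof}

\section{Contact reduction}\label{sec:Contact}
Now let $P$ be hypo-contact. Every action preserving $P$ has the moment map $\mu_a=\alpha(X_a)$. At points of $M_0$ we have $L\subset H$, and $F$ is non-degenerate on $H$. So $0$ is a regular value as soon as the action on $M_0$ is free, and $N$ is the contact reduction $M//G$.

In this case $W$ contains $\xi$ and $\nu$. The field $\xi$ is tangent to $M_0$ and projects to the Reeb field $\xi_0$ of $P_0$, and $\pi^*\alpha_0=\alpha$. Thus $P_0$ is contact, and $H_0=\ker\alpha_0$ is identified with the $J$-invariant space $H\cap W$. We refer to $(H_0,J)$ as the induced CR structure. For $G=S^1$, the spinor of $P_0$ is the induced spinor of \cite[Section 5]{ContiFino} up to a constant phase, since both are constant in the $\SU(n-1)$-frames adapted to the generator.

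The hypo structure of Theorem~\ref{thm:Hamiltonian} is not contact in general, but Lemma~\ref{lemma:Rescale} provides another normalization. In the notation of \eqref{eqn:S}, let $A_0$ be the endomorphism of $H_0$ obtained from $A$ by restriction and orthogonal projection, and set
\[s_0=s+\sum_{a=1}^k g(Su_a,u_a).\]
Both descend to $N$.

\begin{theorem}\label{thm:Main}
Let $M$ be a smooth manifold of dimension $2n+1$ with a hypo-contact structure $P$. Let $G$ be a Lie group of dimension $k<n$ with $\det\Ad=1$, which acts on $M$ preserving $P$, and acts freely and properly on $\mu^{-1}(0)$. Set $m=n-k$ and $f=v^{2/(m+2)}$.
\begin{enumerate}
\item[(i)] The structure $\tilde P=P_0^v$ on $M//G$ is hypo-contact. It has the induced CR structure, and its contact form is $f\alpha_0$.
\item[(ii)] The hypo-contact structures on $M//G$ with the induced CR structure are exactly the $P_0^{vh}$, where $h$ is a nowhere vanishing CR function. In particular, $v$ is the only positive function with property (i), up to a locally constant factor, and $P_0$ is hypo if and only if $v$ is locally constant.
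\item[(iii)] The tensor of $\tilde P$ is $\tilde S=-\id_{H_0}+\tilde A+\tilde s\,\tilde\alpha\otimes\tilde\xi$, where
\[\tilde A=\frac1f\Bigl(A_0+\frac14(K+JKJ)\Bigr),\qquad \tilde s=m+\frac1f\Bigl(s_0-m+\frac14\tr K\Bigr).\]
Here $K$ is the horizontal Hessian of $f$ with respect to $\tilde P$: if $\grad_Hf$ is the $H_0$-component of the gradient, then $KY$ is the $H_0$-component of $\tilde\nabla_Y\grad_Hf$.
\end{enumerate}
\end{theorem}
\begin{proof}
Part (i) follows from Theorem~\ref{thm:Hamiltonian} and Lemma~\ref{lemma:Rescale}.

By the same lemma, the contact $\SU(m)$-structures with the induced CR structure are the $P_0^{vh}$ with $h\colon N\to\C^*$. Such a structure is hypo if and only if $dh\wedge\Psi_0=0$, which says that $h$ is annihilated by the vectors of type $(0,1)$, i.e.\ it is a CR function. A real CR function is annihilated by $H_0$, hence by $[H_0,H_0]$, and so it is locally constant. This proves (ii).

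To prove (iii), we compute the Lie derivative of $\tilde\Psi=v\Psi_0$ along $\xi_0$ in two ways. Since $\xi$ commutes with the $X_a$, equation \eqref{eqn:Descend} and Lemma~\ref{lemma:Formulae} give
\[\pi^*\Lie_{\xi_0}\tilde\Psi=\XX\hook\Lie_\xi\Psi=i\,\XX\hook\delta_S\Psi .\]
Evaluate $\delta_S\Psi$ on $u_1,\dotsc,u_k$ and $Y_0,\dotsc,Y_m\in E$, recalling that $\Upsilon$ is a complex volume form on $(L\oplus IL)\oplus W$. When $S$ acts on $u_a$, only the component
\[g(Su_a,u_a)u_a+g(Su_a,Iu_a)Iu_a\]
contributes. When $S$ acts on $Y_j$, only the component in $W$ contributes, and on $E$ this is given by $-\id_{H_0}+A_0+s\,\alpha\otimes\xi$. Hence, for some real function $c$,
\begin{equation}\label{eqn:Up}
(\tilde\xi\hook\Lie_{\xi_0}\tilde\Psi)|_{H_0}=\bigl(c+i(s_0-m)\bigr)\tilde\Omega+i\,\delta_{A_0}\tilde\Omega .
\end{equation}

On the other hand, $\xi_0$ is the Reeb field of $f^{-1}\tilde\alpha$, so
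\[\xi_0=f\tilde\xi+Y,\qquad Y=-\tfrac12J\grad_Hf .\]
Since $\tilde\Psi$ is closed,
\[\Lie_{\xi_0}\tilde\Psi=d(f\tilde\Omega)+2\tilde F\wedge(Y\hook\tilde\Omega)+\tilde\alpha\wedge d(Y\hook\tilde\Omega).\]
By Lemma~\ref{lemma:Formulae} applied to $\tilde P$, the covariant derivatives of $\tilde F$ and $\tilde\Omega$ along $H_0$ restrict to zero on $H_0$. Therefore, on $H_0$,
\[d(Y\hook\tilde\Omega)=-\tfrac12\delta_{JK}\tilde\Omega=-\tfrac i2\delta_K\tilde\Omega .\]
Using \eqref{eqn:S} for $d\tilde\Omega$, we obtain
\begin{equation}\label{eqn:Down}
(\tilde\xi\hook\Lie_{\xi_0}\tilde\Psi)|_{H_0}=\bigl(\tilde\xi(f)+if(\tilde s-m)\bigr)\tilde\Omega+i\,\delta_{f\tilde A-K/2}\,\tilde\Omega .
\end{equation}
The complex linear part of $K$ acts on $\tilde\Omega$ by its complex trace, whose real part is $\frac12\tr K$. The antilinear part of $K$ is $\frac12(K+JKJ)$, and $B\mapsto\delta_B\tilde\Omega$ maps antilinear endomorphisms injectively to forms of type $(m-1,1)$. Comparing \eqref{eqn:Up} with \eqref{eqn:Down}, we conclude that
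\[s_0-m=f(\tilde s-m)-\tfrac14\tr K,\qquad A_0=f\tilde A-\tfrac14(K+JKJ).\qedhere\]
\end{proof}

\begin{remark}
For $G=S^1$, condition \eqref{eqn:CF} says that $dv\wedge\alpha_0=0$, so that $v$ is locally constant. Normalizing $v=1$ and recalling that $S=(-1)^nQ$, we recover from (ii) and (iii) both the criterion and the formula of \cite[Theorem 12]{ContiFino}. The computations above are local, so they also apply to the orbifolds that arise from locally free actions.
\end{remark}

\begin{corollary}\label{cor:Cones}
Assume the hypotheses of Theorem~\ref{thm:Main}.
\begin{enumerate}
\item[(i)] If a neighbourhood of $M\times\{1\}$ in the symplectic cone has a Calabi-Yau structure restricting to $P$, then the whole symplectic cone over $M//G$ has a Calabi-Yau structure restricting to $\tilde P$.
\item[(ii)] If $M//G$ is compact of dimension at least five, its symplectic cone has a Calabi-Yau structure, with no further assumption on $P$.
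\end{enumerate}
\end{corollary}
\begin{proof}
In case (i), $P$ is analytic by Theorem~\ref{thm:Cone}. The $X_a$ are Killing fields of an analytic metric, so they are analytic, and so are $\mu$, $M_0$ and $v$. Analytic submanifolds of $M_0$ transverse to the orbits provide charts on $M//G$ in which $P_0$ and $v$, hence also $\tilde P$, are analytic. We can then apply Theorem~\ref{thm:Cone} to $\tilde P$. Part (ii) follows from Theorem~\ref{thm:Main} and Corollary~\ref{cor:Smooth}.
\end{proof}

\section{Examples}\label{sec:Examples}
We first give two applications of Theorem~\ref{thm:Main}, and then show that its hypotheses are needed.

\subsection{Quotients of spheres}
Let $n\geq2$, and let $S^1$ act on $S^{2n+1}\subset\C^{n+1}$ with non-zero weights $a_0,\dotsc,a_n$. Assume that $\sum a_j=0$ and that weights of opposite signs are coprime. Then the standard structure is preserved, and the action is free on $M_0=\{\sum a_j|z_j|^2=0\}$. By Theorem~\ref{thm:Main}, the reduction has a hypo-contact structure with contact form
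\[\Bigl(\sum a_j^2|z_j|^2\Bigr)^{1/(n+1)}\alpha_0 .\]
The function $\sum a_j^2|z_j|^2$ is locally constant on $M_0$ if and only if $a_j^2=pa_j+q$ for some constants $p,q$. So \eqref{eqn:CF} holds only when the weights take exactly two values.

\subsection{A quotient with no Einstein cone metric}
The link of the quadric $x_1y_1+x_2y_2+w^2=0$ in $\C^5$ is the homogeneous Einstein-Sasaki manifold $\mathrm{SO}(5)/\mathrm{SO}(3)$. The circle acting with weight $1$ on the $x_j$, weight $-1$ on the $y_j$ and weight $0$ on $w$ acts freely on the link and preserves the Killing spinors. The K\"ahler quotient of the cone is the singularity
\[z_1^2+z_2^2+z_3^2+w^4=0;\]
see \cite[Sections 2.4 and 3.1]{MartelliSparks}. The variety $z_1^2+z_2^2+z_3^p+w^q=0$ has a Ricci-flat K\"ahler cone metric for some Reeb field if and only if $2p>q$ and $2q>p$ \cite[Theorem 1.2]{CollinsSzekelyhidi}; the necessity is due to \cite{GMSY}. This fails for $(p,q)=(2,4)$.

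So reduction does not preserve the Einstein-Sasaki condition, even if we are allowed to change the metric and the Reeb field on the quotient cone. Nevertheless, this reduction is hypo-contact by Theorem~\ref{thm:Main}, and its symplectic cone is Calabi-Yau by Corollary~\ref{cor:Cones}.

\subsection{Necessity of the hypotheses}
Let $S^1$ act on $S^9\subset\C^2\oplus\C^3$ with weights $(1,1,-1,-1,-1)$. This action preserves the metric and the contact form, but not the spinor. The reduction is the circle bundle $p\colon N\to\CP^1\times\CP^2$ with Euler class $\pm(a+b)$, where $a,b$ are the standard generators. We have
\[c_1(H_0)=\pm p^*(2a+3b)=\pm p^*b\neq0,\]
so no contact $\SU(3)$-structure has $H_0$ as its contact distribution.

Now let $\Un(2)$ act on $S^{13}\subset\C^2\oplus\C^2\oplus\C^3$ by
\[\gamma(x,z,w)=\bigl(\gamma x,(\det\gamma)z,(\det\gamma)^{-1}w\bigr).\]
This action has determinant one, so it preserves the hypo-contact structure. The zero level is $\{x=0,\ |z|=|w|\}$, on which $\SU(2)$ acts trivially, and the reduction is the same contact manifold $N$. So freeness cannot be dropped, even when the quotient is smooth.

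It remains to consider the hypothesis on $G$. The induced CR structure is defined whether or not \eqref{eqn:Unimodular} holds.

\begin{proposition}\label{prop:Sharp}
Let $G$ be a Lie group for which \eqref{eqn:Unimodular} fails. Then $G$ acts freely and properly on a hypo-contact manifold $M$, preserving the structure, in such a way that $M//G$ is compact and has no hypo-contact structure with the induced CR structure.
\end{proposition}
\begin{proof}
Fix $g_0\in G$ with $\lambda=\det\Ad_{g_0}\neq1$. We first construct the quotient.

Choose $0<q<1$ with $\lambda\notin q^\Z$, and a ramified double cover $\Sigma$ of the elliptic curve $\C^*/q^\Z$. Pulling back $\C^*$ gives an infinite cyclic cover $\hat\Sigma\to\Sigma$, with generator $\gamma$. Let $\Lambda$ be the flat line bundle on $\Sigma$ whose sections are the functions $\phi$ on $\hat\Sigma$ with $\gamma^*\phi=\lambda^{-1}\phi$. It is the pull-back of a bundle $\Lambda'$ of degree zero on the elliptic curve, which has no non-zero holomorphic section, by Laurent expansion. The direct image of $\Lambda$ is the sum of $\Lambda'$ and a line bundle of negative degree, so $H^0(\Sigma,\Lambda)=0$.

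The curve $\Sigma$ has genus at least two, so $B=K_\Sigma\otimes\Lambda^{-1}$ has a metric of positive curvature. Let $p\colon Y\to\Sigma$ be the complement of the zero section in $B^{-1}$. The function $\rho=|\cdot|^2-1$ is strictly plurisubharmonic on $Y$; set $N=\{\rho=0\}$. Since $p^*B$ is trivial, $K_Y\cong p^*K_\Sigma\cong p^*\Lambda$. So the induced cyclic cover $\hat Y$ has a holomorphic volume form $\eta$ with $\gamma^*\eta=\lambda\eta$.

A hypo-contact structure with the CR structure of $N$ would give a nowhere vanishing CR section of $p^*\Lambda$ over $N$. Its Fourier coefficients along the fibres are holomorphic sections of $\Lambda\otimes B^j$, which vanish for $j\leq0$. So the section extends holomorphically to the disc bundle and vanishes on the zero section. Its divisor is compact, and the zero section is the only compact curve in the disc bundle. Hence its first non-zero coefficient is a nowhere vanishing section of $\Lambda\otimes B^j$ with $j>0$. This is impossible, as the degree is positive.

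It remains to realize $N$ as a reduction. On $G\times\lie g$, with points $(g,u)$, consider the $\lie g\otimes\C$-valued one-form
\[\theta=e^{-i\ad u}(g^{-1}dg)+i\int_0^1e^{-ir\ad u}(du)\,dr .\]
It is the Maurer-Cartan form of $g\exp(iu)$ in a local complexification, so $d\theta+\frac12[\theta,\theta]=0$. Let $\mathcal G\supset G\times\{0\}$ be the open set where $\theta$ is an isomorphism onto $\lie g\otimes\C$. There $\theta$ defines a complex structure and a holomorphic volume form $\det\theta$, both invariant under left translations. Let $\gamma$ act on $\mathcal G$ by $(g,u)\mapsto(gg_0,\Ad_{g_0}^{-1}u)$. Then $\gamma^*\theta=\Ad_{g_0}^{-1}\theta$, so $\eta\wedge\det\theta$ descends to a $G$-invariant holomorphic volume form on
\[Z=(\hat Y\times\mathcal G)/\langle\gamma\rangle .\]

The coordinate $u$ takes values in a flat vector bundle over $Y$. Fix a metric on this bundle, and consider the $G$-invariant function $\varrho=\rho+|u|^2$ on $Z$. It is strictly plurisubharmonic along $\{u=0\}$. Since $N$ is compact,
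\[M=\{\varrho=0,\ |u|<\epsilon\}\]
is a strictly pseudoconvex hypersurface for small $\epsilon$. By the remark after Lemma~\ref{lemma:Rescale}, it has a $G$-invariant hypo-contact structure. The action is free and proper.

The moment map vanishes exactly where $d\varrho(IX_a)=0$ for all $a$, with $I$ the complex structure of $Z$. The fields $X_a$ and $IX_a$ span the tangent space of $\mathcal G$, and $d\varrho(X_a)=0$. So $\mu^{-1}(0)=\{u=0\}\cap M$, which is locally $N\times G$. Hence $M//G=N$, with its original CR structure.
\end{proof}

\end{document}
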